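# A quantum Clarke–Barron theorem for general parametric models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, through the constant term, the redundancy of Bayesian universal coding for an arbitrary regular parametric family of finite-dimensional quantum states. No symmetry of the family or the prior is assumed, and the states may have any rank. We also determine the Holevo information of $n$ copies, the minimax redundancy, and the unique limit of least favourable priors. The minimax theorem allows boundaries and changes of rank. The role of Jeffreys' prior is played by a geometric mean of the volume elements of a one-parameter family of quantum Fisher informations.

## 1. Background and results

Let $\theta\mapsto\rho_\theta$ be a Borel map from a Borel set $\Theta\subset\mathbb R^k$ to the states on $\mathbb C^d$. For a finite measure $W$ on $\Theta$, put
$$M_n^W=\int\rho_\eta^{\otimes n}\,W(d\eta),\qquad \Gamma_n=\frac k2\log\frac n{2\pi e}.$$
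Let $D(\sigma\|A)=\operatorname{Tr}\sigma(\log\sigma-\log A)$, with natural logarithms. We study the redundancy $D(\rho_\theta^{\otimes n}\|M_n^W)$, together with
$$\chi_n(W)=\int D(\rho_\theta^{\otimes n}\|M_n^W)\,W(d\theta),\qquad \mathcal R_n=\inf_\sigma\sup_{\theta\in\Theta}D(\rho_\theta^{\otimes n}\|\sigma).$$
Here $\chi_n(W)$ is the Holevo information of a prior (a probability measure) $W$. The quantity $\mathcal R_n$ is the minimax redundancy, with $\sigma$ ranging over all states on $(\mathbb C^d)^{\otimes n}$.

### 1.1 Previous results

For regular classical models with Fisher information $I$ and prior density $w$, Clarke and Barron [1, 2] showed that the redundancy is $\Gamma_n+\log(\sqrt{\det I}/w)+o(1)$. They also showed that Jeffreys' prior is asymptotically least favourable. Xie and Barron [3] solved the minimax problem for the whole probability simplex, including its boundary.

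The best quantum results I know of are the following.

* **Krattenthaler and Slater** [4, Theorem 9] treated the Bloch ball with the priors $q_u\propto(1-r^2)^{-u}$. For $r<1$ their formula can be written as
$$\frac32\log\frac n{2\pi e}+\log\frac{j(r)}{q_u}+O(1/n),\qquad j(r)=\frac e{1-r^2}\Big(\frac{1-r}{1+r}\Big)^{1/(2r)}.\tag{1}$$
They asked for arbitrary priors and for the unrestricted minimax, and they left real qubits open. Grosse, Krattenthaler and Slater later proposed the prior proportional to $j$ as the minimax prior (see [5]).
* **Hayashi** [6] treated the family of all faithful states on $\mathbb C^d$. He computed
$$\min_{(\sigma_n)}\ \sup_\rho\ \lim_{n}\Big[D(\rho^{\otimes n}\|\sigma_n)-\tfrac{d^2-1}2\log n\Big],$$
in which the limit precedes the supremum, and found an optimal unitarily invariant prior.
* **Hayden, Maloney, Wang and Yang** [7] obtained the minimax constant for a unitary orbit whose nonzero eigenvalues are distinct. They also evaluate the additional cost of an unknown spectrum.

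These results use unitary invariance to diagonalize $M_n^W$. To my knowledge, the constant term for a general noncommutative model was not known.

### 1.2 New results

We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, and $B(\theta,\delta)$ for open balls. The $i$-th largest eigenvalue is $\lambda_i$, with $\lambda_{d+1}=0$.

Call an interior point $\theta$ of $\Theta$ **regular** if, with $m=\operatorname{rank}\rho_\theta$:

* **(R1)** the model is differentiable at $\theta$, and $\partial_1\rho_\theta,\dots,\partial_k\rho_\theta$ are linearly independent;
* **(R2)** $\lambda_{m+1}(\rho_\eta)=o(|\eta-\theta|^2)$ as $\eta\to\theta$;
* **(R3)** $\inf_{|\eta-\theta|\ge\delta}|\rho_\eta-\rho_\theta|>0$ for every $\delta>0$.

Condition (R2) is automatic if the rank is locally constant.

In an eigenbasis of $\rho_\theta$, with eigenvalues $p_a$, define for $0<s<1$
$$I_s(\theta)_{ij}=\sum_{a,b:\ p_a+p_b>0}\frac{\overline{(\partial_i\rho_\theta)_{ab}}\,(\partial_j\rho_\theta)_{ab}}{sp_a+(1-s)p_b}.$$
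These Hermitian matrices are the $\beta$-logarithmic-derivative Fisher informations studied by Yamagata [8]. The value $s=1/2$ gives the symmetric logarithmic derivative. Define
$$\boxed{\ J(\theta)=\exp\Big(\frac12\int_0^1\log\det I_s(\theta)\,ds\Big).\ }$$
Positivity of the states forces $(\partial_i\rho_\theta)_{ab}=0$ when $p_a=p_b=0$. Hence $c\le I_s\le C/(s(1-s))$ at a regular point, for some $c,C>0$, and $0<J<\infty$. The measure $J\,d\theta$ does not depend on the parametrization.

**Theorem 1 (pointwise redundancy).** Let $\theta$ be regular. Let $W$ be a finite measure with density $w>0$ at $\theta$, in the sense that
$$|W-w\,\mathrm{Leb}|(B(\theta,\delta))=o(\delta^k)\qquad(\delta\to0).$$
Then
$$D(\rho_\theta^{\otimes n}\|M_n^W)=\frac k2\log\frac n{2\pi e}+\log\frac{J(\theta)}w+o(1).$$

The hypothesis on $W$ holds wherever a density is positive and has a Lebesgue point, for example a point of continuity.

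Call a model **admissible** if:

* $\Theta$ is a finite union of compact convex sets with nonempty interior;
* $\theta\mapsto\sqrt{\rho_\theta}$ is Lipschitz;
* for almost every $\theta$, (R1) holds and $\rho_\eta\ne\rho_\theta$ for all $\eta\ne\theta$.

Every compact smooth submanifold of states of constant rank is admissible: triangulate it and place the simplices disjointly in $\mathbb R^k$. The whole state space, including its boundary, is admissible through the parametrization $X\mapsto X^2/\operatorname{Tr}X^2$, where $X$ ranges over states. So is the set of all real states.

**Theorem 2 (Holevo information).** Let the model be admissible, and let $W$ be a prior with density $w$. Suppose there is $b$ such that
$$W\{\eta:|\rho_\eta-\rho_\theta|\le\delta\}\le b\delta^k$$
for $W$-almost every $\theta$ and all $\delta>0$. Then
$$\chi_n(W)=\Gamma_n+\int w\log\frac Jw\,d\theta+o(1).$$

Every bounded density on a compact smooth submanifold satisfies this hypothesis.

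**Theorem 3 (minimax redundancy).** For every admissible model, $Z=\int_\Theta J\,d\theta$ is finite, and both $\mathcal R_n$ and $\sup_W\chi_n(W)$ equal
$$\frac k2\log\frac n{2\pi e}+\log Z+o(1).$$
The minimax value is attained up to $o(1)$ by mixtures whose priors converge to $J\,d\theta/Z$ in total variation. Every sequence of priors with $\chi_n(W_n)\ge\mathcal R_n-o(1)$ converges weakly to $J\,d\theta/Z$.

Even for the full state space these theorems go beyond [4, 6]. The prior need not be invariant, and the supremum is taken over all states, faithful or not, before the limit. Unlike (1), they give no rate for the remainder.

**Method.** We construct channels that approximately translate the model on the scale $n^{-1/2}$ (§3). We compute the Holevo information of Gaussian priors on that scale by heat flow (§4). The translation channels then turn this averaged statement into a pointwise one (§5).

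The heat-flow step adapts the de Bruijn–Stam method [9]; see [10] for a bosonic version. The scaling is that of quantum local asymptotic normality [11, 12], but no theorem from that theory is needed.

## 2. Tools

The letters $c,C$ denote positive constants that are independent of $n$ and may change from line to line. The von Neumann entropy is $S$.

We use data processing and joint convexity of $D$. We also use that $D(\sigma\|A)$ decreases in $A$, and that $D(\sigma\|aA)=D(\sigma\|A)-\log a$. For an ensemble $(\sigma_x,\pi)$ with average $\bar\sigma$,
$$\int D(\sigma_x\|A)\,d\pi=S(\bar\sigma)-\int S(\sigma_x)\,d\pi+D(\bar\sigma\|A).\tag{2}$$
The last term is at least $-\log\operatorname{Tr}A$. In particular $\chi_n(W)\le\mathcal R_n$.

If $\sigma=\psi\psi^*$ and $\sigma'=\psi'\psi'^*$ are states, then $\psi$ and $\psi'$ are purifications. Therefore
$$\|\sigma^{\otimes n}-\sigma'^{\otimes n}\|_1\le2\sqrt{1-|\operatorname{Tr}\psi^*\psi'|^{2n}}\le2\sqrt n\,|\psi-\psi'|.\tag{3}$$

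### 2.1 Frenkel's formula

For a state $\sigma$ and $A\ge0$, let
$$E_\gamma(\sigma\|A)=\operatorname{Tr}(\sigma-\gamma A)_+=\max_{0\le T\le1}\operatorname{Tr}T(\sigma-\gamma A).$$
This quantity lies in $[0,1]$, is at least $1-\gamma\operatorname{Tr}A$, and does not increase under channels. Frenkel's formula [13, Theorem 6], after the substitution $\gamma=t/(t-1)$, states that for $A$ of any trace
$$D(\sigma\|A)=1+\int_0^\infty\big(E_\gamma(\sigma\|A)-\mathbf 1_{\gamma<1}\big)\frac{d\gamma}\gamma.\tag{4}$$

### 2.2 A Gaussian test

Fix an informationally complete measurement on $\mathbb C^d$ with finitely many outcomes, and apply it to each of $n$ copies. Linear inversion gives an estimator $\hat\sigma$. Under $\sigma^{\otimes n}$, it is an average of $n$ independent, uniformly bounded Hermitian matrices with mean $\sigma$.

Fix a Euclidean norm $N$ on Hermitian matrices. Given a state $\rho$ and $L\ge1$, let $0\le F\le1$ be the operator defined by
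$$\operatorname{Tr}F\tau=\mathbb E_\tau\exp\big(-nN(\hat\sigma-\rho)^2/(2L)\big)$$
for all states $\tau$ on $n$ copies. With constants independent of $n,L,\rho,\sigma$,
$$\mathbb E_{\sigma^{\otimes n}}\,nN(\hat\sigma-\rho)^2\le nN(\sigma-\rho)^2+C,\qquad \operatorname{Tr}F\sigma^{\otimes n}\le Ce^{-cn|\sigma-\rho|^2/L}.\tag{5}$$
The first bound is the bias–variance decomposition. For the second, apply Hoeffding's inequality to the event $N(\hat\sigma-\sigma)>N(\sigma-\rho)/2$, and the triangle inequality on its complement.

Data processing under this measurement, followed by Jensen's inequality, gives for every $A\ge0$
$$D(\tau\|A)\ge-\frac1{2L}\mathbb E_\tau\,nN(\hat\sigma-\rho)^2-\log\operatorname{Tr}FA.\tag{6}$$

**Lemma 4.** Let $\mu$ be a finite measure on $\Theta$, let $A=M_n^\mu$, and let $\rho$ be a state.

(a) Suppose $a>0$ and $\mu\{\eta:\|\rho_\eta^{\otimes n}-\rho^{\otimes n}\|_1\le\delta\}\ge a\delta^k$ for $0<\delta\le1$. Then
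$$E_\gamma(\rho^{\otimes n}\|A)\le(a\gamma)^{-1/k},\qquad D(\rho^{\otimes n}\|A)\le k+1-\log a.$$

(b) Suppose $\mu\{\eta:\sqrt n|\rho_\eta-\rho|\le R\}\le bR^k$ for all $R>0$. Then $D(\rho^{\otimes n}\|A)\ge-C$, where $C$ depends only on $b,k,d$.

*Proof.* (a) The first bound is trivial if $a\gamma<1$. Otherwise take $\delta=(a\gamma)^{-1/k}$. Then $\gamma A$ dominates an average of states within trace norm $\delta$ of $\rho^{\otimes n}$, so $E_\gamma\le\delta$. For the second bound, apply (4) to $A/a$.

(b) Take $N=|\cdot|$. By (5), $\operatorname{Tr}(1-F)\rho^{\otimes n}\le C/L$ and $\operatorname{Tr}FA\le CL^{k/2}$. For $\gamma\le1$, the choice $L=\gamma^{-2/(k+2)}$ gives $1-E_\gamma\le C\gamma^{2/(k+2)}$. Now apply (4). ∎

## 3. Translation channels

In §§3–5 we fix a regular point and take it to be $0$. Write $\rho=\rho_0$ and $\dot\rho_x=\sum_i x_i\partial_i\rho_0$. Let $m$ be the rank of $\rho$, let $P$ be its support projection, and let $Q=1-P$. Recall that $Q\dot\rho_xQ=0$.

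A sequence of states $\sigma_n$ has **type** $y\in\mathbb R^k$ if
$$\sigma_n=\rho+n^{-1/2}\dot\rho_y+o(n^{-1/2}),\qquad\lambda_{m+1}(\sigma_n)=o(1/n).$$
By (R1) and (R2), $\rho_{\eta_n}$ has type $y$ whenever $\sqrt n\,\eta_n\to y$.

**Lemma 5.** If $\sigma_n$ and $\sigma_n'$ have the same type, then $\|\sigma_n^{\otimes n}-\sigma_n'^{\otimes n}\|_1\to0$. Also, $\|\rho_\eta^{\otimes n}-\rho^{\otimes n}\|_1\le C\sqrt n|\eta|$ for all $\eta\in\Theta$.

*Proof.* Write a Hermitian matrix $\sigma$ near $\rho$ in blocks with respect to $P,Q$. Its Schur complement
$$\Sigma(\sigma)=\sigma_{22}-\sigma_{21}\sigma_{11}^{-1}\sigma_{12}$$
is smooth in $\sigma$ and vanishes when $\sigma$ has rank $m$. For states near $\rho$,
$$\lambda_{m+1}(\sigma)\le|\Sigma(\sigma)|\le C\lambda_{m+1}(\sigma).\tag{7}$$
The first inequality holds because $\sigma-0\oplus\Sigma(\sigma)$ has rank $m$. For the second, compare $\sigma$ with its truncation to the $m$ largest eigenvalues.

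We have $\sigma=\psi\psi^*$ with
$$\psi(\sigma)=\begin{pmatrix}\sigma_{11}^{1/2}&0\\ \sigma_{21}\sigma_{11}^{-1/2}&\Sigma(\sigma)^{1/2}\end{pmatrix}.$$
The first column is smooth in $\sigma$, and (7) controls the second. Hence $|\psi(\sigma_n)-\psi(\sigma_n')|=o(n^{-1/2})$, and $|\psi(\rho_\eta)-\psi(\rho)|\le C|\eta|$ for small $\eta$. Apply (3). For $\eta$ bounded away from $0$ the claimed bound is trivial. ∎

**Lemma 6.** There are channels $\Lambda_x$ on $\mathbb C^d$, continuous in $x\in\mathbb R^k$, with these properties.

1. $|\Lambda_x\sigma-\sigma|\le C|x|$ for all states $\sigma$.
2. If $\sigma_n$ has type $y$, then $\Lambda_{h/\sqrt n}\sigma_n$ has type $y+h$.
3. The family $\tilde\rho_x=\Lambda_x\rho$ is smooth, has rank $m$, is constant outside a compact set, and satisfies $\tilde\rho_x=\rho+\dot\rho_x+O(|x|^2)$.

*Proof.* With the inverse taken on the support, let $\Omega_x=Q\dot\rho_x\rho^{-1}-\rho^{-1}\dot\rho_xQ$. This matrix is anti-Hermitian, and
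$$[\Omega_x,\rho]+P\dot\rho_xP=\dot\rho_x.\tag{8}$$
Choose $\nu>0$ such that $\nu|x|\rho+P\dot\rho_xP\ge0$ for all $x$. Since $\operatorname{Tr}P\dot\rho_xP=0$, the formula
$$\Lambda_x(X)=e^{\Omega_x}\Big[(1-\nu|x|)X+(\operatorname{Tr}X)\big(\nu|x|\rho+P\dot\rho_xP\big)\Big]e^{-\Omega_x}$$
defines a channel for $|x|\le1/(2\nu)$. To define $\Lambda_x$ for all $x$, replace $x$ on the right by $\zeta(x)x$. Here $0\le\zeta\le1$ is smooth, is supported in that ball, and equals $1$ near $0$.

Property 1 is immediate. For $X=\rho$ the bracket is $\rho+P\dot\rho_xP\ge\rho/2$, so (8) gives property 3. Equation (8) also gives the first-order expansion required in property 2.

It remains to check the eigenvalue condition in property 2. By (7), the $21$ and $22$ blocks of $\sigma_n$ are $O(n^{-1/2})$ and $O(1/n)$ respectively. The map in brackets multiplies both by $1-O(n^{-1/2})$, and changes the $11$ block by $O(n^{-1/2})$. It therefore changes $\Sigma$ by $O(n^{-3/2})$. By (7), $\lambda_{m+1}$ remains $o(1/n)$, and unitary conjugation does not affect it. ∎

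Suppressing $n$ in the notation, put
$$\mathcal T_h=\Lambda_{h/\sqrt n}^{\otimes n},\qquad\omega_y=\mathcal T_y\rho^{\otimes n}=\tilde\rho_{y/\sqrt n}^{\otimes n}.$$
By Lemmas 5 and 6, for fixed $h$ and $y$,
$$\|\mathcal T_h\omega_y-\omega_{y+h}\|_1\to0,\qquad\|\mathcal T_h\rho_{y/\sqrt n}^{\otimes n}-\omega_{y+h}\|_1\to0.\tag{9}$$

## 4. The Holevo information of local Gaussian priors

Let $\varphi_t$ be the centred Gaussian density on $\mathbb R^k$ with covariance $t$ times the identity. Define
$$\tau_{t,x}=\int\omega_y\,\varphi_t(y-x)\,dy,\qquad\tau_{0,x}=\omega_x.$$
For $0\le\varepsilon<L$, define
$$H_n(\varepsilon,L)=S(\tau_{L,0})-\int S(\tau_{\varepsilon,x})\,\varphi_{L-\varepsilon}(x)\,dx.$$
Finally, with $I_s=I_s(0)$, put
$$\Phi(t)=\frac12\int_0^1\log\det(1+tI_s)\,ds.$$
Dominated convergence gives
$$\lim_{\varepsilon\to0}\Phi(\varepsilon)=0,\qquad\lim_{L\to\infty}\Big(\Phi(L)-\frac k2\log L\Big)=\log J(0).\tag{10}$$

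**Proposition 7.** As $n\to\infty$, $H_n(\varepsilon,L)\to\Phi(L)-\Phi(\varepsilon)$.

*Proof.* Fix $s\in(0,1)$. For a state $\sigma$ and complex matrices $X,Y$, set
$$q_\sigma(X)=s\operatorname{Tr}\sigma XX^*+(1-s)\operatorname{Tr}\sigma X^*X,$$
$$\|Y\|_{\sigma,s}^2=\sup_X\big\{2\operatorname{Re}\operatorname{Tr}X^*Y-q_\sigma(X)\big\}.\tag{11}$$
This is jointly convex in $(Y,\sigma)$. In an eigenbasis of $\sigma$ it equals $\sum|Y_{ab}|^2/(sp_a+(1-s)p_b)$, with $0/0=0$. When it is finite, the supremum is attained at any solution of $s\sigma X+(1-s)X\sigma=Y$.

If $\operatorname{Tr}Y=0$, such a solution has $\operatorname{Tr}\sigma X=0$. Let $X^{(j)}$ denote $X$ acting on the $j$-th copy. For $z\in\mathbb C$, the maximizer $\sum_jX^{(j)}+z$ then gives
$$\Big\|\sum_{j=1}^n\sigma^{\otimes(j-1)}\otimes Y\otimes\sigma^{\otimes(n-j)}+z\sigma^{\otimes n}\Big\|^2_{\sigma^{\otimes n},s}=n\|Y\|^2_{\sigma,s}+|z|^2.\tag{12}$$

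Let $\tilde I_s(x)$ be the information matrix of the family $\tilde\rho_x$. The map $X\mapsto s\tilde\rho_xX+(1-s)X\tilde\rho_x$ has constant rank, so its pseudoinverse, and hence $\tilde I_s$, is continuous in $x$. By Lemma 6, $\tilde I_s(0)=I_s$, and $\tilde I_s(x)\le C/(s(1-s))$ uniformly in $x$ and $s$.

Fix $t>0$, $x\in\mathbb R^k$ and $v\in\mathbb C^k$. Write $\tau=\tau_{t,x}$ and $\partial_v=\sum v_i\partial_i$. We claim that
$$\|\partial_v\tau\|^2_{\tau,s}\longrightarrow\alpha:=v^*I_s(1+tI_s)^{-1}v.\tag{13}$$

*Upper bound in (13).* For any decomposition $v=a+b$ in $\mathbb C^k$, integration by parts gives
$$\partial_v\tau=\int\Big(\partial_a\omega_y+\frac{b^{T}(y-x)}t\,\omega_y\Big)\varphi_t(y-x)\,dy.$$
By joint convexity and (12),
$$\|\partial_v\tau\|^2_{\tau,s}\le\int a^*\tilde I_s(y/\sqrt n)\,a\ \varphi_t(y-x)\,dy+\frac{|b|^2}t.\tag{14}$$
Take $a=(1+tI_s)^{-1}v$ and $b=tI_sa$. The right side tends to $a^*(I_s+tI_s^2)a=\alpha$.

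*Lower bound in (13).* With the same $a$, let $X$ solve $s\rho X+(1-s)X\rho=\dot\rho_a$. Then
$$\operatorname{Tr}\rho X=0,\qquad q_\rho(X)=a^*I_sa,\qquad\operatorname{Tr}\dot\rho_yX=y^TI_sa.$$
Put $X_n=n^{-1/2}\sum_jX^{(j)}-x^TI_sa$. With $\sigma=\tilde\rho_{y/\sqrt n}$,
$$q_{\omega_y}(X_n)=q_\sigma(X-\operatorname{Tr}\sigma X)+\big|\sqrt n\operatorname{Tr}\sigma X-x^TI_sa\big|^2.$$
This is $O(1+|y|^2)$ uniformly in $n$, and tends to $a^*I_sa+|(y-x)^TI_sa|^2$. Integrating against $\varphi_t(y-x)$ gives $q_\tau(X_n)\to\alpha$.

Also, boundedly in $y$,
$$\operatorname{Tr}X_n^*\partial_v\omega_y=\operatorname{Tr}X^*(\partial_v\tilde\rho)_{y/\sqrt n}\to a^*I_sv=\alpha.$$
Hence $\operatorname{Tr}X_n^*\partial_v\tau\to\alpha$. Inserting $X_n$ in (11) completes the proof of (13).

*Heat flow.* Fix $n$. For $t>0$, the support of $\tau_{t,x}$ is the span of the supports of all the $\omega_y$, so it does not depend on $(t,x)$. Thus $u(t,x)=S(\tau_{t,x})$ is smooth for $t>0$. It is also bounded, and continuous for $t\ge0$.

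We have $\partial_t\tau=\frac12\Delta\tau$ and
$$\frac{\log p-\log q}{p-q}=\int_0^1\frac{ds}{sp+(1-s)q}.$$
Differentiating the entropy therefore gives
$$g_n(t,x):=\Big(\partial_t-\frac12\Delta\Big)u=\frac12\sum_{i=1}^k\int_0^1\|\partial_i\tau\|^2_{\tau,s}\,ds.$$
Taking $a=0$ or $b=0$ in (14) shows that
$$\|\partial_i\tau\|^2_{\tau,s}\le\min\Big\{\frac1t,\frac C{s(1-s)}\Big\}\le\frac C{\sqrt{t\,s(1-s)}}.$$
So $0\le g_n\le C/\sqrt t$, and (13) with dominated convergence gives $g_n(t,x)\to\Phi'(t)$.

Let $(\xi_t)$ be standard Brownian motion in $\mathbb R^k$. By Itô's formula,
$$u(L-t,\xi_t)+\int_0^tg_n(L-t',\xi_{t'})\,dt'$$
is a bounded local martingale, hence a martingale. Taking expectations yields
$$H_n(\varepsilon,L)=\int_\varepsilon^L\!\!\int g_n(t,x)\,\varphi_{L-t}(x)\,dx\,dt,$$
where the case $\varepsilon=0$ follows by continuity. Dominated convergence finishes the proof. ∎

## 5. Proof of Theorem 1

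Let $\mu_n$ be the image of $n^{k/2}W/w$ under $\eta\mapsto\sqrt n\,\eta$, and put
$$A_n=\frac{n^{k/2}}wM_n^W=\int\rho_{y/\sqrt n}^{\otimes n}\,\mu_n(dy),\qquad D_*=\log J(0)-\frac k2\log(2\pi e).$$
We must prove that $D(\rho^{\otimes n}\|A_n)\to D_*$.

By hypothesis, $\mu_n$ converges to Lebesgue measure in total variation on bounded sets. Write $X_n\lesssim Y_n$ if $\operatorname{Tr}(X_n-Y_n)_+\to0$. For every integrable $f$ with $0\le f\le1$,
$$\int f(y)\,\omega_y\,dy\lesssim A_n.\tag{15}$$
For $f$ of bounded support, this follows from the convergence of $\mu_n$ and from (9) with $h=0$. The general case follows by truncation.

### 5.1 Upper bound

We allow the parameter to move slightly, since this is needed for Theorem 3.

**Proposition 8.** Let $\eta_n\in\Theta$ with $\eta_n=O(n^{-1/2})$. Suppose $E_\gamma(\rho_{\eta_n}^{\otimes n}\|A_n)\le C\gamma^{-1/k}$ for all $n$ and $\gamma$. Then
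$$\limsup_n D(\rho_{\eta_n}^{\otimes n}\|A_n)\le D_*.$$

The hypothesis holds for $\eta_n=0$ by Lemmas 4(a) and 5, because $W(B(0,\delta))\ge c\delta^k$ for $\delta\le1$.

*Proof.* By passing to subsequences, we may assume $\sqrt n\,\eta_n\to z$. Fix $L$ and let
$$B_n=\int e^{-|y|^2/(2L^2)}\,\omega_y\,dy.$$
Its trace does not depend on $n$.

Fix $h$. By (9) and (15), $\mathcal T_{z-h}B_n\lesssim A_n$. By Lemmas 5 and 6, $\|\mathcal T_{z-h}\omega_h-\rho_{\eta_n}^{\otimes n}\|_1\to0$. Subadditivity of $\operatorname{Tr}(\cdot)_+$ and data processing now give, for each $h$ and $\gamma$,
$$\limsup_n\big[E_\gamma(\rho_{\eta_n}^{\otimes n}\|A_n)-E_\gamma(\omega_h\|B_n)\big]\le0.$$
The bracket is at most $\min\{C\gamma^{-1/k},\gamma\operatorname{Tr}B_n\}$, which is integrable against $\varphi_L(h)\,dh\,d\gamma/\gamma$. By (4), the reverse Fatou lemma and (2),
$$\begin{aligned}D(\rho_{\eta_n}^{\otimes n}\|A_n)&\le\int D(\omega_h\|B_n)\,\varphi_L(h)\,dh+o(1)\\&=H_n(0,L)+D(\tau_{L,0}\|B_n)+o(1).\end{aligned}$$
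Joint convexity gives
$$D(\tau_{L,0}\|B_n)\le\int\varphi_L(y)\log\frac{\varphi_L(y)}{e^{-|y|^2/(2L^2)}}\,dy=-\frac k2\log(2\pi eL)+\frac k{2L}.$$
Apply Proposition 7, then let $L\to\infty$ and use (10). ∎

### 5.2 Lower bound

The trace of $A_n$ is unbounded, and its distant part cannot simply be discarded. We instead control the translates of $A_n$ by a single operator, and estimate that operator with the Gaussian test.

**Step 1: a common error operator.** Put $\beta_n(y)=\sqrt n\,|\rho_{y/\sqrt n}-\rho|$. By (R1) and (R3), $\beta_n(y)\ge c_1\min\{|y|,\sqrt n\}$ for some $c_1>0$. Since $W$ is finite and $W(B(0,\delta))\le C\delta^k$ for all $\delta$, it follows that
$$\mu_n\{\beta_n\le R\}\le CR^k\qquad\text{for all }n\text{ and all }R>0.\tag{16}$$

Fix $L\ge1$ and $R>0$. Split $A_n=A'+A''$ according to whether $\beta_n\le R$ or $\beta_n>R$. For large $n$, the first part involves only $|y|\le R/c_1$. So (9) and (15) give $\mathcal T_hA'\lesssim A_n$ for each $h$.

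Define the positive operators
$$G_h=(\mathcal T_hA'-A_n)_++\mathcal T_hA'',\qquad G=\int G_h\,\varphi_L(h)\,dh.$$
Then, for all $n$ and $h$,
$$\mathcal T_hA_n\le A_n+G_h.\tag{17}$$

**Step 2: applying the test.** Choose the norm $N$ in §2.2 so that $N(\dot\rho_y)=|y|$, which is possible by (R1). We claim that, for fixed $L$,
$$\lim_{R\to\infty}\limsup_n\operatorname{Tr}FG=0,\qquad\limsup_n\operatorname{Tr}FA_n\le(2\pi L)^{k/2}.\tag{18}$$

The trace of $(\mathcal T_hA'-A_n)_+$ is at most $CR^k$ and tends to zero for each $h$. Its contribution to $\operatorname{Tr}FG$ therefore vanishes as $n\to\infty$.

By (5) and property 1 of Lemma 6,
$$\operatorname{Tr}F\,\mathcal T_h\rho_{y/\sqrt n}^{\otimes n}\le C\exp\big(-c\,(\beta_n(y)-C|h|)_+^2/L\big).$$
Average this against $\varphi_L(h)$, splitting at $C|h|=\beta_n(y)/2$. The result is at most $Ce^{-c\beta_n(y)^2/L}$. Hence the remaining part of $\operatorname{Tr}FG$, and also $\operatorname{Tr}FA''$, are at most
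$$C\int_{\beta_n>R}e^{-c\beta_n^2/L}\,d\mu_n.$$
By (16), this tends to zero as $R\to\infty$, uniformly in $n$. This proves the first claim in (18), and reduces the second to a bound on $\operatorname{Tr}FA'$.

For fixed $y$, the central limit theorem for bounded triangular arrays gives
$$\operatorname{Tr}F\rho_{y/\sqrt n}^{\otimes n}\to\mathbb E\exp\big(-N(\dot\rho_y+\Xi)^2/(2L)\big).$$
Here $\Xi$ is a centred Gaussian matrix whose law does not depend on $y$. Since $y\mapsto\dot\rho_y$ is an isometry for $N$, the integral of the right side over $\mathbb R^k$ is at most $(2\pi L)^{k/2}$. Bounded convergence on $|y|\le R/c_1$, together with the convergence of $\mu_n$, proves the second claim.

**Step 3: averaging the translations.** Fix $0<\varepsilon<L$ and $K>0$, and put
$$\kappa(x)=\sup_h\frac{\varphi_\varepsilon(h-x)}{\varphi_L(h)}=(L/\varepsilon)^{k/2}\,e^{|x|^2/(2(L-\varepsilon))}.$$
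The channel $\int\mathcal T_h\,\varphi_\varepsilon(h-x)\,dh$ maps $\rho^{\otimes n}$ to $\tau_{\varepsilon,x}$. By (17), it maps $A_n$ to an operator bounded above by
$$A_n+\kappa(x)G\le\max\{1,\kappa(x)/K\}\,(A_n+KG).$$
Data processing therefore gives, for every $x$,
$$D(\rho^{\otimes n}\|A_n)\ge D(\tau_{\varepsilon,x}\|A_n+KG)-\log^+\frac{\kappa(x)}K.$$
Integrate against $\varphi_{L-\varepsilon}(x)$ and use (2):
$$D(\rho^{\otimes n}\|A_n)\ge H_n(\varepsilon,L)+D(\tau_{L,0}\|A_n+KG)-\int\varphi_{L-\varepsilon}\log^+\frac\kappa K.\tag{19}$$
The last integral is independent of $n$ and $R$, and tends to zero as $K\to\infty$.

By dominated convergence, $\int nN(\tilde\rho_{y/\sqrt n}-\rho)^2\varphi_L(y)\,dy\to kL$. So (5) and (6) give
$$D(\tau_{L,0}\|A_n+KG)\ge-\frac k2-\frac CL-\log\operatorname{Tr}F(A_n+KG)-o(1),$$
with $C$ independent of $L$.

Insert this in (19). Let $n\to\infty$, $R\to\infty$, $K\to\infty$ and $\varepsilon\to0$, in that order. Proposition 7 and (18) give
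$$\liminf_nD(\rho^{\otimes n}\|A_n)\ge\Phi(L)-\frac k2\log(2\pi eL)-\frac CL.$$
By (10), the right side tends to $D_*$ as $L\to\infty$. This proves Theorem 1. ∎

## 6. Proofs of Theorems 2 and 3

Let the model be admissible. We first record two facts.

*Almost every point is regular.* Condition (R1) is assumed almost everywhere. Condition (R3) follows from the injectivity assumption by continuity and compactness. The functions $\sqrt{\lambda_i(\rho_\theta)}$ are Lipschitz by Weyl's inequality, so they are differentiable almost everywhere. A nonnegative function has derivative zero at any interior zero where it is differentiable. This gives (R2).

*A uniform upper bound.* For all $\eta\in\Theta$ and $\delta\le1$, we have $\operatorname{vol}(\Theta\cap B(\eta,\delta))\ge c\delta^k$. By (3), $\|\rho_\theta^{\otimes n}-\rho_\eta^{\otimes n}\|_1\le C\sqrt n|\theta-\eta|$. Suppose a finite measure $V$ satisfies $V\ge a\,\mathrm{Leb}$ on $\Theta\cap B(\eta,n^{-1/2})$. Then Lemma 4(a) gives
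$$E_\gamma(\rho_\eta^{\otimes n}\|n^{k/2}M_n^V)\le C(a\gamma)^{-1/k},\qquad D(\rho_\eta^{\otimes n}\|M_n^V)\le\Gamma_n+C_0-\log a.\tag{20}$$
The constants depend only on the model. Taking $V=\mathrm{Leb}|_\Theta$ and applying Theorem 1 shows that $J\le e^{C_0}$ almost everywhere. In particular $Z<\infty$.

### Proof of Theorem 2

By Theorem 1 and Lebesgue's differentiation theorem,
$$D(\rho_\theta^{\otimes n}\|M_n^W)-\Gamma_n\to\log\frac{J(\theta)}{w(\theta)}\qquad W\text{-almost everywhere}.$$
The left side is uniformly bounded below, by Lemma 4(b) with $\mu=n^{k/2}W$. Fatou's lemma gives the required lower bound on $\chi_n(W)$.

For the upper bound, let $V=W+\varepsilon\,\mathrm{Leb}|_\Theta$. By (2),
$$\chi_n(W)-\Gamma_n\le\int\big[D(\rho_\theta^{\otimes n}\|M_n^V)-\Gamma_n\big]\,dW+\log(1+\varepsilon\operatorname{vol}\Theta).$$
The integrand is uniformly bounded above by (20). It converges almost everywhere to $\log(J/(w+\varepsilon))\le\log(J/w)$. Apply the reverse Fatou lemma and let $\varepsilon\to0$. ∎

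### Proof of Theorem 3

*Lower bound.* The closed sets
$$\Theta_l=\{\theta\in\Theta:|\rho_\eta-\rho_\theta|\ge|\eta-\theta|/l\ \text{ for all }\eta\in\Theta\}$$
increase with $l$, and their union contains every regular point. So $Z_l=\int_{\Theta_l}J\to Z$.

Since $J$ is essentially bounded, the density $J\mathbf 1_{\Theta_l}/Z_l$ satisfies the hypothesis of Theorem 2 for large $l$. Its Holevo information is $\Gamma_n+\log Z_l+o(1)$. Letting $l\to\infty$ gives
$$\mathcal R_n\ge\sup_W\chi_n(W)\ge\Gamma_n+\log Z-o(1).$$

*Upper bound.* We show that for every continuous $f:\Theta\to\mathbb R$ there are priors $\Pi_n$ with
$$\sup_{\eta\in\Theta}\big[D(\rho_\eta^{\otimes n}\|M_n^{\Pi_n})+f(\eta)\big]\le\Gamma_n+\log\int Je^f+o(1).\tag{21}$$
In the spirit of [3], we add a vanishing amount of prior mass where the natural mixture performs badly.

Fix $\varepsilon>0$, and let $V$ have density $Je^f+\varepsilon$. Define
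$$\mathcal B_n=\{\eta\in\Theta:D(\rho_\eta^{\otimes n}\|M_n^V)+f(\eta)>\Gamma_n+\varepsilon\},$$
$$U_n=\{\theta\in\Theta:\operatorname{dist}(\theta,\mathcal B_n)<n^{-1/2}\}.$$
Let $\theta$ be a regular point that is also a Lebesgue point of this density. By (20), Proposition 8 applies to every sequence $\eta_n\in\Theta$ with $|\eta_n-\theta|<n^{-1/2}$. It gives
$$\limsup_n\big[D(\rho_{\eta_n}^{\otimes n}\|M_n^V)+f(\eta_n)-\Gamma_n\big]\le\log\frac{J(\theta)e^{f(\theta)}}{J(\theta)e^{f(\theta)}+\varepsilon}\le0.$$
So $\theta$ lies in only finitely many $U_n$. By bounded convergence, $\operatorname{vol}U_n\to0$.

Put $V_n=V+e^{C_0+\max f}\,\mathrm{Leb}|_{U_n}$. Then
$$D(\rho_\eta^{\otimes n}\|M_n^{V_n})+f(\eta)\le\Gamma_n+\varepsilon\qquad\text{for every }\eta\in\Theta.$$
For $\eta\notin\mathcal B_n$, this follows from $V_n\ge V$. For $\eta\in\mathcal B_n$, it follows from (20), because $\Theta\cap B(\eta,n^{-1/2})\subset U_n$.

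Normalizing $V_n$ adds $\log V_n(\Theta)$, which tends to $\log\int(Je^f+\varepsilon)$. Letting $\varepsilon\to0$ sufficiently slowly with $n$ proves (21), with $\Pi_n\to Je^f/\int Je^f$ in total variation. The case $f=0$ gives the minimax value and the statement about its attainment.

*Uniqueness.* Suppose $\chi_n(W_n)\ge\Gamma_n+\log Z-o(1)$. Integrating the bound (21) against $W_n$ and using (2) gives
$$\limsup_n\int f\,dW_n\le\log\int e^f\,\frac JZ\,d\theta.$$
Replace $f$ by $\pm tf$, divide by $t$, and let $t\downarrow0$. This gives $\int f\,dW_n\to\int fJ\,d\theta/Z$ for every continuous $f$. ∎

## 7. Consequences

**Commuting models.** Here every $I_s$ is the classical Fisher information, so $J=\sqrt{\det I}$. We recover the Clarke–Barron formulas for finite alphabets.

**The full state space.** Let
$$\iota(p,q)=\exp\int_0^1\log(sp+(1-s)q)\,ds=e^{-1}(p^p/q^q)^{1/(p-q)}$$
be the identric mean, with $\iota(p,p)=p$. Use Hilbert–Schmidt orthonormal coordinates. The traceless diagonal directions contribute $(d\prod_ap_a)^{-1}$ to $\det I_s$. Each ordered pair $a\ne b$ contributes $(sp_a+(1-s)p_b)^{-1}$. Therefore
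$$J(\rho)=d^{-1/2}\prod_{a,b=1}^d\iota(p_a,p_b)^{-1/2}.$$
Theorem 1 gives the redundancy at every faithful state, for every prior density that is continuous and positive there. Theorem 3 gives the minimax redundancy over all states.

**Qubits.** In Bloch coordinates this formula becomes $J=j(r)$. Theorem 1 thus reproduces the constant in (1) and extends it to arbitrary priors, as requested in [4]. Over the closed Bloch ball,
$$\mathcal R_n=\frac32\log\frac n{2\pi e}+\log\Big(4\pi\int_0^1r^2j(r)\,dr\Big)+o(1).$$

At radius $r$, a tangent vector with radial component $\alpha$ and transverse component $\beta$ has information
$$I_s=\frac{\alpha^2}{1-r^2}+\frac{\beta^2}{1-(2s-1)^2r^2}.\tag{22}$$
For the disc of real qubit states, the matrix $I_s$ is diagonal in these two directions. Integrating its log-determinant again gives $J=j(r)$. Theorems 1–3 therefore give the asymptotics in the real case left open in [4, §4]. In particular, for the closed disc,
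$$\mathcal R_n=\log\frac n{2\pi e}+\log\Big(2\pi\int_0^1r\,j(r)\,dr\Big)+o(1).$$

**No Riemannian metric gives $J$ for all models.** Krattenthaler and Slater asked whether some monotone metric could play the classical role of Fisher information. For general models, no Riemannian metric does.

Fix $0<r<1$, and let $J(\alpha,\beta)$ be the value of $J$ for a curve with the tangent vector in (22). For $c>0$ the function $x\mapsto\log(c+e^x)$ is strictly convex, so Jensen's inequality gives
$$J(1,1)^2=J(1,-1)^2>J(1,0)^2+J(0,1)^2.$$
The parallelogram law fails, so $J^2$ is not a quadratic form. In particular, the constant for submodels cannot be obtained by restricting a metric from the full state space.

**Group averages.** Let a compact Lie group act unitarily, and let the orbit of $\rho$ have dimension $k\ge1$. The measure $J\,d\theta$ is invariant, so Theorem 2 gives
$$S\Big(\int(U_g\rho U_g^*)^{\otimes n}dg\Big)-nS(\rho)=\frac k2\log\frac n{2\pi e}+\log\int_{\rm orbit}J\,d\theta+o(1).$$
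For an orbit $e^{-i\theta H}\rho e^{i\theta H}$ of minimal period $2\pi$, the right side is
$$\frac12\log\frac{2\pi n}e+\frac12\int_0^1\log\sum_{p_a\ne p_b}\frac{(p_a-p_b)^2|H_{ab}|^2}{sp_a+(1-s)p_b}\,ds+o(1).$$
For pure $\rho$ this reduces to the familiar $\frac12\log(2\pi e\,n\operatorname{Var}_\rho H)+o(1)$.
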